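# The exact price of empirical optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam showed that regularization and distributional robustness cannot improve on empirical optimization (EO) for smooth problems of fixed dimension as the sample size tends to infinity. We treat all convex Lipschitz stochastic programs, all dimensions $d$, all sample sizes $n$ and all competing algorithms. Up to an explicit remainder, the regret of EO at every instance is within the factor
$$C_*=\frac1{\sqrt\varphi-1}=3.676\ldots,\qquad \varphi=\frac{1+\sqrt5}2,$$
of the local minimax regret. This constant is optimal. Moreover, no algorithm beats EO even by a factor $1+\epsilon$ throughout a small neighbourhood of any instance. Lam's stochastic dominance also holds against every algorithm, up to a universal constant. Global versions of the first two bounds hold for arbitrary finite decision sets, without convexity.

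## 1. Previous results

We want to minimize $\mathbb E_P\,h(x,\xi)$ over $x\in\mathcal X$, given $n$ independent samples from an unknown $P$. EO, also called sample average approximation or empirical risk minimization, minimizes the sample average. Can anything do better, and by how much?

**Asymptotic results in fixed dimension.** Lam [12] proved that, for smooth problems, the limiting regret of EO is smallest in the increasing convex order within a family of smooth perturbations of EO. Lam and Wang [13] showed that directional perturbations give no first-order gain without correct side information. Duchi and Ruan [6] proved a local asymptotic minimax theorem against all algorithms for smooth programs. Davis, Drusvyatskiy and Jiang [5] extended it to nonsmooth programs with a smooth active manifold.

**Linear objectives.** The closest work is by Yang and Yuan [16]. For linear objectives and Gaussian data, they show that EO is globally minimax up to a universal constant. In fixed dimension, under a scaling condition, they show that it attains the local minimax rate, with constants depending on $d$ and the instance. They obtain the sharp constant at smooth instances, and also treat Kullback–Leibler neighbourhoods asymptotically.

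**Finite samples.** Zhu, Chatterjee, Duchi and Lafferty [17] introduced a local minimax complexity for nonsmooth problems and attained it, up to logarithms, in dimension one. They left open the dependence on dimension and the case of general objectives $\mathbb E\,h(x,\xi)$. Jiang and Pananjady [11] gave a nearly instance-optimal method for smooth, strongly convex problems. Both [11] and [16] show that EO can be suboptimal when gradients are unbounded.

**Worst-case bounds.** For convex Lipschitz losses on the Euclidean ball, Carmon, Livni and Yehudayoff [3] showed that $O(d\log(1/\epsilon)/\epsilon+1/\epsilon^2)$ samples suffice for every empirical minimizer. Feldman [7] showed that $\Omega(d/\epsilon+1/\epsilon^2)$ are needed.

To my knowledge, no comparison of EO with the best algorithm was known that holds at every instance of a general convex program.

## 2. New results

Let $\|\cdot\|$ be any norm on $\mathbb R^d$, with dual $\|\cdot\|_*$, and let $|\cdot|$ be the Euclidean norm. Our only structural assumption is:

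> $\mathcal X\subset\mathbb R^d$ is compact and convex, with diameter $B$, and every $h(\cdot,\xi)$ is convex and 1-Lipschitz on $\mathcal X$.

The sample space is standard Borel, and $h_x=h(x,\cdot)$ is measurable. Only differences $h_x-h_y$ matter, so we take $h$ bounded. We write $Qf=\int f\,dQ$.

The *regret* of $x$ under $Q$ is $G_Q(x)=Qh_x-\min_yQh_y$. A *rule* $A$ is any measurable, possibly randomized, map from $n$ samples to $\mathcal X$. Its expected regret on samples from $Q$ is $R(A,Q)$. For a prior $\pi$ on $Q$, the average of this quantity is $R(A,\pi)$. The EO rule $\hat x$ is any measurable choice of empirical minimizer.

Fix $P$ and a minimizer $x^*$ of $Ph_x$. The constant rule $x^*$ has zero regret at $P$, so a comparison with all rules must involve a neighbourhood of $P$. Define
$$\mathcal B(P,r)=\Big\{Q\ll P:\ \tfrac12\le \tfrac{dQ}{dP}\le\tfrac32,\ \ \chi^2(Q\|P)\le r\Big\},\qquad M(P,r)=\inf_A\sup_{Q\in\mathcal B(P,r)}R(A,Q).$$
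The rule in the local minimax regret $M(P,r)$ may be designed with full knowledge of $P$.

Throughout, $\epsilon,\delta\in(0,1/3]$, $L=\log(1/\delta)$ and $D=d+L$. The letters $C,c$ denote positive universal constants that may change from line to line. The remainder in our bounds is
$$\operatorname{rem}(r)=\Delta(r)+\delta B,\qquad \Delta(r)=\max_{x\in\mathcal X}\big\{r\|x-x^*\|-G_P(x)\big\}.$$

**Theorem 1 (instance optimality).** With $r=C\epsilon^{-8}D/n$,
$$R(\hat x,P)\le(C_*+\epsilon)\,M(P,r)+\operatorname{rem}(r).$$
The constant $C_*$ cannot be lowered.

Section 8 also shows that the radius cannot be $o(d/n)$, and that a remainder of order $Bd/n$ is sometimes necessary. The constant $C_*$ is attained asymptotically by a regularized EO. So regularization can help outside Lam's regime, but the next theorem shows that it cannot help throughout a neighbourhood.

**Theorem 2 (no locally uniform improvement).** With $r=(L/\epsilon)^Cd/n$, there is a prior $\pi$ on $\mathcal B(P,r)$ such that every rule $A$ satisfies
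$$R(\hat x,\pi)\le(1+\epsilon)\,R(A,\pi)+\operatorname{rem}(r).$$
This prior does not concentrate on easy instances: also $R(\hat x,P)\le (CL/\epsilon)^2R(A,\pi)+\operatorname{rem}(r)$.

**Theorem 3 (second-order stochastic dominance).** With $r=CD/n$, there is a prior $\pi$ on $\mathcal B(P,r)$ such that, for every rule $A$ and every nondecreasing convex 1-Lipschitz function $U$,
$$\mathbb E_P\,U\big(G_P(\hat x)\big)\le \mathbb E_{Q\sim\pi}\mathbb E_Q\,U\big(C\,G_Q(A)\big)+\operatorname{rem}(r).$$

**The remainder.** The quantity $\Delta(r)$ is the largest regret of $x^*$ after the objective is tilted by a linear function of dual norm at most $r$. Always $\Delta(r)\le Br$. If $G_P(x)\ge\lambda\|x-x^*\|^p$ with $p>1$, then $\Delta(r)\le(r^p/\lambda)^{1/(p-1)}$. Under quadratic growth, taking $\delta=n^{-2}$ thus gives a remainder of order $(d/n)^2$, up to logarithms.

The term $\Delta$ disappears for every problem with nondegenerate noise, whatever its growth. Let $\Sigma$ be the covariance of the subgradient at $x^*$ chosen in Section 3.

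**Corollary 4.** Suppose $x^\top\Sigma x\ge\sigma^2\|x\|^2$ for all $x\in\mathbb R^d$, and $n\ge(L/\epsilon)^Cd^2/\sigma^2$. Then the displayed inequalities of Theorems 1 and 2 hold with $\delta B$ in place of $\operatorname{rem}(r)$.

On the Euclidean unit ball, stochastic gradient descent gives $M(P,r)\le C/\sqrt n$ [14]. Theorem 1 therefore gives $R(\hat x,P)\le C(1/\sqrt n+d/n)$. This is the bound of [3] without its logarithm.

**Theorem 5 (no convexity).** Let $\mathcal X$ be any set of $N\ge2$ decisions, let $h$ take values in $[0,1]$, and let $n\ge3$. For any $P$, let $\Pi_K$ be the Dirichlet process prior with base measure $(n/K)P$. Then every rule $A$ satisfies
$$R(\hat x,P)\le(C_*+\epsilon)\,R(A,\Pi_\varphi)+\epsilon^{-C}\,\frac{\log N\log n}{n}.$$
Moreover, for some $1\le K\le C(\log n/\epsilon)^2$, every rule $A$ satisfies
$$R(\hat x,\Pi_K)\le(1+\epsilon)\,R(A,\Pi_K)+\Big(\frac{\log n}\epsilon\Big)^C\,\frac{\log N}n.$$

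In particular, for every finite class and every bounded loss, EO is minimax among rules with values in the class, up to the factor $C_*+\epsilon$ and an additive $O_\epsilon(\log N\log n/n)$. The priors $\Pi_K$ are centred at $P$ but are not supported on $\chi^2$-balls.

**Method.** We bound the performance of the oracle, of an arbitrary rule and of EO by one convex function $\Phi$ of one variable (Proposition 8). The errors perturb the argument of $\Phi$ rather than its value. This is why no smoothness or growth condition is needed. The standard concentration inequalities used below are in [2].

## 3. Preliminaries

Translate so that $x^*=0$, and write $G=G_P$.

The function $\Delta$ is convex and nondecreasing, with $\Delta(0)=0$. Hence $k\Delta(r)\le\Delta(kr)$ for $k\ge1$. A factor $k$ in front of the remainder can therefore be *absorbed*: run the argument with $\delta/k$, and multiply the radius by $k$.

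Since $G(x)\le\|x\|$, we have $\Delta(3)\ge B$. All regrets are at most $B$, so Theorems 1–3 are trivial if $r>3$. We assume $r\le3$, which implies $D\le n$.

### A decomposition

We use the Bregman decomposition of [3]. Extend $h(\cdot,\xi)$ to the convex 1-Lipschitz function $x\mapsto\min_{y\in\mathcal X}\{h(y,\xi)+\|x-y\|\}$ on $\mathbb R^d$.

Every subgradient of $x\mapsto Ph_x$ is the mean of a measurable selection of subgradients of $h(\cdot,\xi)$ [1]. By optimality of $0$, we can therefore choose $g(\xi)\in\partial h(0,\xi)$ with $\langle Pg,x\rangle\ge0$ on $\mathcal X$. Set
$$T=Pg-g,\qquad \Sigma=P[TT^\top],\qquad b_x=h_x-h_0+\langle T,x\rangle .$$
Then $PT=0$ and $\|T\|_*\le2$. Hence $\|\Sigma^{1/2}z\|_*\le2|z|$ for all $z$. For $x,y\in\mathcal X$,
$$b_x\ge0,\qquad b_0=0,\qquad |b_x-b_y|\le3\|x-y\|,\qquad Pb_x=G(x).$$
We ignore $P$-null sets, since all sampling laws in the convex case are absolutely continuous with respect to $P$.

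The *gain* of $x$ under $Q$ is
$$J_Q(x)=Q(h_0-h_x)=\langle QT,x\rangle-Qb_x .$$
Thus $G_Q=\max J_Q-J_Q$. The rule $\hat x$ maximizes $J_{\hat Q}$, where $\hat Q$ is the empirical measure.

Define
$$V(u)=\max_{x\in\mathcal X}\{\langle u,x\rangle-G(x)\},\qquad \Phi(a)=\mathbb E\,V(aZ)\quad(a\ge0),\qquad Z\sim N(0,\Sigma/n).$$
The function $V$ is convex, nonnegative and $B$-Lipschitz for $\|\cdot\|_*$, with $V(0)=0$. Put $\Phi(a)=0$ for $a<0$. Then $\Phi$ is convex and nondecreasing. Its right derivative satisfies
$$0\le\Phi'\le B\,\mathbb E\|Z\|_*\le2B\sqrt{d/n}\le2B. \tag{1}$$
We will often use the identity $\max_x\{\langle u,x\rangle-\beta G(x)\}=\beta V(u/\beta)$. This is at most $V(u/\beta)$ if $0<\beta\le1$, and at least $V(u/\beta)$ if $\beta\ge1$.

### The nonlinear part concentrates multiplicatively

**Lemma 6.** Let $Q\ll P$, $0<\eta\le1$ and $CD/(\eta n)\le\rho\le1$. With probability at least $1-\delta$ over $n$ samples from $Q$,
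$$|\hat Qb_x-Qb_x|\le\eta\,Qb_x+\rho\|x\|+\delta B\qquad\text{for all }x\in\mathcal X.$$

*Proof.* Call the right side $w(x)$. It lies in $[\delta B,5B]$. Fix $\ell\ge\delta B$. The set $\mathcal X_\ell=\{w\le\ell\}$ contains $0$ and lies in the ball of radius $\ell/\rho$. For $x,y\in\mathcal X_\ell$, nonnegativity of $b$ gives
$$Q(b_x-b_y)^2\le3\|x-y\|\,Q(b_x+b_y)\le6\|x-y\|\,\ell/\eta .$$

Let $\mathcal N_0=\{0\}$. For $k\ge1$, take a net $\mathcal N_k\subset\mathcal X_\ell$ of mesh $2^{-k}\ell/\rho$ and size at most $(1+2^{k+1})^d\le e^{2kd}$. Link each $x\in\mathcal N_k$ to a nearest $y\in\mathcal N_{k-1}$. By Bernstein's inequality, each link satisfies
$$|(\hat Q-Q)(b_x-b_y)|\le C\ell\Big(\sqrt{\frac{2^{-k}kD}{\eta\rho n}}+\frac{2^{-k}kD}{\rho n}\Big)$$
except with probability $2e^{-10kD}$. The total failure probability is at most $\delta^{10}$.

Sum over $k$ and use continuity. If the constant in the hypothesis is large enough, we get $\sup_{\mathcal X_\ell}|(\hat Q-Q)b_x|\le\ell/2$. Apply this with $\ell=2^j\delta B$ for $1\le j\le\lceil\log_2(5/\delta)\rceil$. Every $x$ satisfies $\ell/2\le w(x)\le\ell$ for one of these values. ∎

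### A multiplicative Gaussian comparison

Call a convex Lipschitz $C^2$ function $F$ with bounded Hessian *$(\eta,w)$-stable* if
$$\nabla^2F(u+v)\preceq e^\eta\,\nabla^2F(u)\qquad\text{for all }u\text{ and all }\|v\|_*\le w.$$

**Lemma 7.** Let $X=\sum_iX_i$ be a finite sum of independent centred vectors with $\|X_i\|_*\le w$. Let $Z_\pm$ be centred Gaussian vectors with $\operatorname{Cov}Z_-\preceq e^{-2\eta}\operatorname{Cov}X$ and $\operatorname{Cov}Z_+\succeq e^{2\eta}\operatorname{Cov}X$.

(a) If $F$ is $(\eta,w)$-stable, then $\mathbb EF(Z_-)\le\mathbb EF(X)\le\mathbb EF(Z_+)$.

(b) Let $W$ be independent of these vectors, with density $p(y)\propto e^{-\eta\|y\|_*/w}$. Then every convex Lipschitz $f$ satisfies
$$\mathbb Ef(Z_-+W)\le\mathbb Ef(X+W)\le\mathbb Ef(Z_++W).$$

The proof uses Slepian–Stein interpolation, as in [4]. The law of $W$ is the one used for differential privacy in [10].

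*Proof.* (a) Take $Z_\pm$ independent of the $X_i$. For $0<t<1$, put
$$S=\sqrt t\,X+\sqrt{1-t}\,Z_\pm,\qquad S_i=S-\sqrt t\,X_i,\qquad H=\mathbb E\nabla^2F(S)\succeq0.$$
Gaussian integration by parts and $\mathbb E\langle X_i,\nabla F(S_i)\rangle=0$ give
$$2\frac d{dt}\mathbb EF(S)=\sum_i\int_0^1\mathbb E\big[X_i^\top\nabla^2F(S_i+y\sqrt t\,X_i)X_i\big]\,dy-\operatorname{tr}(H\operatorname{Cov}Z_\pm).$$
By stability and independence, the $i$-th summand is within a factor $e^{\pm\eta}$ of $\operatorname{tr}(\mathbb E\nabla^2F(S_i)\operatorname{Cov}X_i)$. By stability again, it is within a factor $e^{\pm2\eta}$ of $\operatorname{tr}(H\operatorname{Cov}X_i)$. So the derivative is nonpositive for $Z_+$ and nonnegative for $Z_-$.

(b) By mollification, we may assume that $f$ is smooth with bounded Hessian. Then $F(u)=\mathbb Ef(u+W)$ has Hessian $\int\nabla^2f(y)\,p(y-u)\,dy$. Since $\nabla^2f\succeq0$ and $p(y-u-v)\le e^\eta p(y-u)$ for $\|v\|_*\le w$, the function $F$ is stable. ∎

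## 4. The main estimate

**Proposition 8.** Let $K\ge0$, $s=\sqrt{K+1}$ and $0<\gamma\le1/4$. Suppose $r=C(s/\gamma)^8D/n\le3$, and put $\mathcal R=\operatorname{rem}(r)$. There is a prior $\pi_K$ on $\mathcal B(P,r)$, with $\pi_0$ the point mass at $P$, that has the following properties. If $Q\sim\pi_K$ and the data are drawn from $Q$, then:

(i) $\mathbb E\max_xJ_Q(x)\ge\Phi(\sqrt K-\gamma)-\mathcal R$.

(ii) $\mathbb EJ_Q(A)\le\Phi(s-1/s+\gamma)+\mathcal R$ for every rule $A$.

(iii) $\mathbb EJ_Q(\hat x)\ge\Phi(s)-(1/s+\gamma)\,\Phi'(s+\gamma)-\mathcal R$.

*Proof.* Put $\eta=c_0\gamma^2/s$, with $c_0$ a small universal constant. Put $\tau=K/(K+1)$, so that $\tau s=s-1/s$ and $1-\tau=s^{-2}$.

**Step 1: tilted laws.** We use clipped tilts, a standard device in semiparametric theory (see [6]). Let $\kappa(t)=\eta\tanh(t/\eta)$. Let $\Sigma^{-1/2}$ denote the pseudoinverse of $\Sigma^{1/2}$, and note that $T$ lies in the range of $\Sigma$. For $z\in\mathbb R^d$, define
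$$t=\langle z,\Sigma^{-1/2}T\rangle,\qquad c_z=Pe^{\kappa(t)},\qquad dQ_z=c_z^{-1}e^{\kappa(t)}\,dP,\qquad \mu=\Sigma^{1/2}z .$$
Then $Pt=0$, $Pt^2\le|z|^2$ and $P[tT]=\mu$. We claim that
$$e^{-2\eta}\le\frac{dQ_z}{dP}\le e^{2\eta},\qquad \chi^2(Q_z\|P)\le2|z|^2,\qquad \|Q_zT-\mu\|_*\le\frac{8|z|^2}\eta. \tag{2}$$

The first claim follows from $|\kappa|\le\eta$. For the second, $\chi^2\le c_z^{-2}P(e^{\kappa(t)}-1)^2\le e^{4\eta}Pt^2$. For the third, use $|e^{\kappa(t)}-1-t|\le2t^2/\eta$. This gives $|c_z-1|\le2|z|^2/\eta$ and $\|c_zQ_zT-\mu\|_*\le4|z|^2/\eta$, and the claim follows because $\|Q_zT\|_*\le2$.

Now let $z\sim N(0,(K/n)I_d)$ and $Q=Q_z$. Then $\mu$ has the law of $\sqrt K\,Z$. We truncate this prior in Step 6.

**Step 2: an identity for all rules.** Define
$$Y=\mu+(\hat Q-Q)[\kappa'(t)T].$$
The gradient in $z$ of the log-likelihood of the sample is $n\Sigma^{-1/2}(Y-\mu)$. For any rule $A$, the function $m(z)=\mathbb E[A\mid z]$ is smooth and bounded, with bounded derivative. Integration by parts in the prior, as in the van Trees inequality [9], gives
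$$\mathbb E\langle\mu,A\rangle=\mathbb E\langle z,\Sigma^{1/2}m(z)\rangle=\frac Kn\,\mathbb E\operatorname{div}(\Sigma^{1/2}m)(z)=K\,\mathbb E\langle Y-\mu,A\rangle .$$
Therefore
$$\mathbb E\langle\mu,A\rangle=\tau\,\mathbb E\langle Y,A\rangle. \tag{3}$$

**Step 3: error terms.** Let $W$ be as in Lemma 7(b), with $w=4/n$. Take $W$ and $Z$ independent of each other and of everything else. Put
$$v_1=QT-\mu,\qquad v_2=(\hat Q-Q)[(1-\kappa'(t))T],\qquad \zeta=\|v_1\|_*+\|v_2\|_*+\|W\|_* .$$
Then $\hat QT=Y+v_1+v_2$ and $Y+v_2=\mu+(\hat Q-Q)T$.

The function $f=1-\kappa'(t)$ satisfies $0\le f\le\min(1,t^2/\eta^2)$. Hence $Qf\le2|z|^2/\eta^2$ and $\|v_2\|_*\le2(\hat Qf+Qf)$. Also, $\eta n\|W\|_*/4$ has the Gamma$(d)$ law. By Chernoff bounds, each of the following holds with probability at least $1-e^{-y}$:
$$|z|^2\le\frac{K(2d+3y)}n,\qquad \hat Qf\le2Qf+\frac yn,\qquad \|W\|_*\le\frac{8(d+y)}{\eta n}.$$
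So $\zeta\le C_1s^2(d+y)/(\eta^2n)$ with probability at least $1-3e^{-y}$, for a large universal $C_1$.

Set $\rho=C_1s^2D/(\eta^2n)$. This is at most $1$ by the assumption on $r$. Integrating the tail bound gives $\mathbb E(\zeta-\rho)_+\le3\delta$.

Let $I$ be the indicator that the conclusion of Lemma 6 fails. Define
$$\mathcal E=2\Delta(\rho/\eta)+B\big[\delta+(\zeta-\rho)_++3I\big],\qquad\text{so that}\qquad \mathbb E\mathcal E\le2\Delta(\rho/\eta)+7\delta B .$$
By the definition of $\Delta$, we have $\rho\|x\|\le\eta G(x)+\Delta(\rho/\eta)$. Hence $\zeta\|x\|\le\eta G(x)+\mathcal E$, which gives
$$V(u+v)\le V\Big(\frac u{1-4\eta}\Big)+4\mathcal E\qquad\text{whenever }\|v\|_*\le4\zeta. \tag{4}$$
By (2), $|Qb_x-G(x)|\le3\eta G(x)$. Together with Lemma 6 and the bound on $\rho\|x\|$, this gives, for all $x\in\mathcal X$,
$$\big|J_Q(x)-\langle\mu,x\rangle+G(x)\big|\le7\eta G(x)+\mathcal E, \tag{5}$$
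$$\big|J_{\hat Q}(x)-\langle Y,x\rangle+G(x)\big|\le7\eta G(x)+\mathcal E. \tag{6}$$

**Step 4: replacing $Y$ by a Gaussian.** Let $0\le a\le3$, and let $U$ be nondecreasing, convex and 1-Lipschitz. We claim that
$$\mathbb EU\big(V((1-C\eta)asZ)\big)-C\,\mathbb E\mathcal E\ \le\ \mathbb EU\big(V(aY)\big)\ \le\ \mathbb EU\big(V((1+C\eta)asZ)\big)+C\,\mathbb E\mathcal E. \tag{7}$$

For the upper bound, first use (4) to replace $Y$ by $\mu+(\hat Q-Q)T+W$. By (2), $e^{-2\eta}\Sigma\preceq\operatorname{Cov}_QT\preceq e^{2\eta}\Sigma$. Also, $U\circ V$ is convex and Lipschitz. So Lemma 7(b), applied conditionally on $z$, replaces $(\hat Q-Q)T$ by $e^{2\eta}Z$. Then use (4) to remove $W$.

Each use of (4) multiplies $a$ by $(1-4\eta)^{-1}$ and costs $4\mathbb E\mathcal E$. Finally, $\mu+e^{2\eta}Z$ has the law of $\sqrt{K+e^{4\eta}}\,Z$, and $V$ is nondecreasing along rays from $0$. This proves the upper bound. The lower bound follows from the same three steps in reverse, starting from $\mu+e^{-2\eta}Z$.

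**Step 5: the three estimates.** By (5), $\max J_Q\ge V(\mu/(1+7\eta))-\mathcal E$. This gives (i), with error $\mathbb E\mathcal E$.

By (5), (3) and (7),
$$\mathbb EJ_Q(A)\le\mathbb E\big[\tau\langle Y,A\rangle-(1-7\eta)G(A)+\mathcal E\big]\le\mathbb EV\Big(\frac{\tau Y}{1-7\eta}\Big)+\mathbb E\mathcal E\le\Phi(\tau s+Cs\eta)+C\,\mathbb E\mathcal E .$$
This gives (ii), with error $C\,\mathbb E\mathcal E$.

For (iii), equations (5) and (3) give
$$\mathbb EJ_Q(\hat x)\ge\mathbb E\big[\tau\langle Y,\hat x\rangle-(1+7\eta)G(\hat x)-\mathcal E\big].$$
Let $\lambda=2/\gamma$. Comparing coefficients shows that, for every $x$,
$$\tau\langle Y,x\rangle-(1+7\eta)G(x)\ \ge\ (1+\lambda)\Big[\langle Y,x\rangle-(1-7\eta)G(x)\Big]-\lambda\Big[\Big(1+\frac1{\lambda s^2}\Big)\langle Y,x\rangle-(1-21\eta)G(x)\Big].$$
At $x=\hat x$, two uses of (6) show that the first bracket is at least
$$\max J_{\hat Q}-\mathcal E\ \ge\ V\big(Y/(1+7\eta)\big)-2\mathcal E.$$
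The second bracket is at most $V\big((1+\frac1{\lambda s^2})Y/(1-21\eta)\big)$. So (7) gives
$$\mathbb EJ_Q(\hat x)\ge(1+\lambda)\,\Phi(s-Cs\eta)-\lambda\,\Phi\Big(s+\frac1{\lambda s}+Cs\eta\Big)-C\lambda\,\mathbb E\mathcal E .$$
Both arguments of $\Phi$ are at most $s+\gamma$. By convexity, the right side is at least
$$\Phi(s)-\Big(\frac1s+(1+2\lambda)Cs\eta\Big)\Phi'(s+\gamma)-C\lambda\,\mathbb E\mathcal E .$$
For small $c_0$, we have $(1+2\lambda)Cs\eta\le\gamma$. This gives (iii), with error $C\lambda\,\mathbb E\mathcal E$.

**Step 6: truncation.** Let $\pi_K$ be the law of $Q_z$ conditioned on $2|z|^2\le\rho$. By (2), it is supported on $\mathcal B(P,\rho)$. The conditioning event has probability at least $1-\delta$, and $|J_Q|\le B$. So conditioning changes each expected gain by at most $2\delta B$.

All errors are thus at most $(C/\gamma)(\Delta(\rho/\eta)+\delta B)$. Absorbing the factor $C/\gamma$ replaces $D$ by at most $CD/\gamma$. The resulting radius is at most $Cs^5\gamma^{-8}D/n$. ∎

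## 5. Proofs of Theorems 1 and 2 and Corollary 4

Since $J_P=-G$, estimate (iii) with $K=0$ says that
$$R(\hat x,P)+\Phi(1)\le(1+\gamma)\,\Phi'(1+\gamma)+\mathcal R. \tag{8}$$
Estimates (i) and (ii) say that every rule $A$ satisfies
$$R(A,\pi_K)\ge\Phi(\sqrt K-\gamma)-\Phi(s-1/s+\gamma)-2\mathcal R. \tag{9}$$
When we combine these, $\mathcal R$ denotes the larger of the two remainders.

**Proof of the inequality in Theorem 1.** Choose $s$ so that $s-1/s=1$. Then $s=\varphi$ and $K=\varphi^2-1=\varphi$. Take $\gamma=\epsilon/50$. By (9) and convexity,
$$R(A,\pi_\varphi)\ge(\sqrt\varphi-1-2\gamma)\,\Phi'(1+\gamma)-2\mathcal R .$$
We have $(1+\gamma)/(\sqrt\varphi-1-2\gamma)\le C_*+\epsilon$. So (8) gives
$$R(\hat x,P)+\Phi(1)\le(C_*+\epsilon)\,R(A,\pi_\varphi)+10\mathcal R. \tag{10}$$
Take the infimum over $A$, use $\inf_AR(A,\pi_\varphi)\le M(P,r)$, and absorb the factor $10$. ∎

**Proof of Theorem 2.** Suppose $s\ge2$ and $\gamma\le1/(20s)$. Write $p_\pm=\Phi'(s\pm\frac12)$. Since $s-\sqrt{s^2-1}\le0.54/s$, inequality (9) gives
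$$R(A,\pi_K)\ge\frac{p_-}{3s}-2\mathcal R. \tag{11}$$

By (1), the numbers $\Phi'(j+\frac12)+\delta B$, for $j=1,2,\dots$, lie in $[\delta B,3B]$. So they cannot grow by a factor $1+\epsilon/10$ more than $CL/\epsilon$ times in a row. Hence some integer $2\le s\le CL/\epsilon$ satisfies
$$p_+\le(1+\epsilon/10)(p_-+\delta B).$$

Use this $s$, with $\gamma=\epsilon/(20s)$ and $\pi=\pi_{s^2-1}$. By (ii), (iii) and convexity,
$$\begin{aligned}R(\hat x,\pi)-R(A,\pi)&\le\Phi(s-1/s+\gamma)-\Phi(s)+(1/s+\gamma)p_++2\mathcal R\\&\le\frac{(1+\epsilon/20)p_+-(1-\epsilon/20)p_-}s+2\mathcal R\\&\le\frac{\epsilon p_-}{3s}+3\mathcal R\ \le\ \epsilon R(A,\pi)+4\mathcal R .\end{aligned}$$
Moreover, (8) and (11) give
$$R(\hat x,P)+\Phi(1)\le2p_-+\mathcal R\le6s\,R(A,\pi)+13s\,\mathcal R. \tag{12}$$

To absorb the factor $13s$, run the argument with $\delta'=(c\epsilon\delta)^2$ in place of $\delta$. Then $13s\delta'\le\delta$ and $s\le CL/\epsilon^2$. The final radius is at most $(L/\epsilon)^Cd/n$. ∎

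**Proof of Corollary 4.** For each $x$, the variable $\langle Z,x\rangle$ is at least $\sigma\|x\|/\sqrt n$ with probability at least $1/7$. Since $V\ge0$, this gives $\Phi(1)\ge\Delta(\sigma/\sqrt n)/7$.

Put $\theta=7r\sqrt n/\sigma$. The hypothesis on $n$ makes $\theta\le c\epsilon^3/L^2$. Convexity of $\Delta$ then gives $\Delta(r)\le\theta\,\Phi(1)$.

For Theorem 1, the term $\Phi(1)$ in (10) cancels $\Delta(r)$. For Theorem 2, inequality (12) gives
$$\Delta(r)\le\theta\big[(CL/\epsilon)^2R(A,\pi)+\Delta(r)+\delta B\big].$$
Hence $\Delta(r)\le\epsilon R(A,\pi)+\delta B$. Finally, replace $\epsilon,\delta$ by $\epsilon/2,\delta/2$. ∎

## 6. Proof of Theorem 3

Assume $U(0)=0$. Then $kU(y)\le U(ky)$ for $k\ge1$ and $y\ge0$. In this section, $O(\mathcal R)$ denotes a quantity bounded by $C(\Delta(CD/n)+\delta B)$.

**Upper bound for EO.** Use the construction of Section 4 with $K=0$ and $\gamma=1/4$, so that $\eta$ is a small universal constant. Since $J_{\hat Q}(\hat x)\ge0$, inequality (6) gives $G(\hat x)\le V(3Y)+3\mathcal E$. By (7),
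$$\mathbb EU(G(\hat x))\le\mathbb EU(V(4Z))+O(\mathcal R).$$

Write $Z=\Sigma^{1/2}\Gamma/\sqrt n$, with $\Gamma$ standard Gaussian. Define
$$H=\big\{y:V(8\Sigma^{1/2}y/\sqrt n)\le2\Phi(8)\big\},\qquad \omega_j=\max_{|z|\le8j/\sqrt n}V(\Sigma^{1/2}z).$$
By Markov's inequality, $\Pr(\Gamma\in H)\ge1/2$. Gaussian isoperimetry then gives $\Pr(\operatorname{dist}(\Gamma,H)>y)\le e^{-y^2/2}$. When this Euclidean distance is at most $j$, convexity gives $V(4Z)\le\frac12(2\Phi(8)+\omega_j)$.

Since $\omega_j\le16jB$, the values $j>j_0=\lceil C\sqrt L\rceil$ contribute at most $\delta B$. Therefore
$$\mathbb EU(G(\hat x))\le U(2\Phi(8))+\sum_{j=1}^{j_0}e^{-(j-1)^2/2}\,U(\omega_j)+O(\mathcal R). \tag{13}$$
We match each term with a prior that depends on neither $A$ nor $U$.

**The first term.** Apply (11) with $s=9$ and $\gamma=1/180$, and call the resulting prior $\nu_0$. Since $\Phi(8)\le8\Phi'(8)$, we get $R(A,\nu_0)\ge\Phi(8)/216-O(\mathcal R)$. By Jensen's inequality,
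$$U(2\Phi(8))\le\mathbb E_{\nu_0}U\big(432\,G_Q(A)\big)+O(\mathcal R). \tag{14}$$

**The $j$-th term.** Let $z$ attain $\omega_j$. Then $|z|^2\le CD/n$. By (2) and the definition of $\Delta$,
$$J_{Q_{2z}}(x)\ge2\big[\langle\Sigma^{1/2}z,x\rangle-G(x)\big]-O(\mathcal R),\qquad \chi^2(Q_{2z}\|P)\le512j^2/n .$$
Let $m=128$. For $k=-1,\dots,m$, put
$$Q^k=P+\frac km(Q_{2z}-P)\in\mathcal B(P,CD/n),\qquad \psi_k=\max J_{Q^k}.$$
The sequence $\psi_k$ is convex and nonnegative, with $\psi_0=0$ and $\psi_m\ge\omega_j-O(\mathcal R)$.

Let $\Lambda=\psi_{k+1}-2\psi_k+\psi_{k-1}$ be the largest of its second differences, where $0\le k<m$. Since $\psi_0-\psi_{-1}\le0$, summing twice gives $\psi_m\le m^2\Lambda$. For every $x$,
$$G_{Q^{k+1}}(x)+G_{Q^{k-1}}(x)=\psi_{k+1}+\psi_{k-1}-2J_{Q^k}(x)\ge\Lambda .$$
Also,
$$n\,\mathrm{KL}(Q^{k+1}\|Q^{k-1})\le n\,\chi^2(Q^{k+1}\|Q^{k-1})\le2(2/m)^2\cdot512j^2=j^2/4 .$$

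The Bretagnolle–Huber inequality [15, Lemma 2.6] says that the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. So under the uniform prior $\nu_j$ on $Q^{k\pm1}$, we have $G_Q(A)\ge\Lambda/2$ with probability at least $\frac14e^{-j^2/4}$. Hence
$$U(\omega_j)\le4e^{j^2/4}\,\mathbb E_{\nu_j}U\big(2m^2G_Q(A)\big)+O(\mathcal R). \tag{15}$$

**Mixing.** Put $a_0=1$, $a_j=4e^{j^2/4-(j-1)^2/2}$ and $a=\sum_{j\le j_0}a_j$. Then $1\le a\le C$. Let $\pi=\sum_ja_j\nu_j/a$. By (13)–(15),
$$\mathbb EU(G(\hat x))\le a\,\mathbb E_\pi U\big(2m^2G_Q(A)\big)+O(\mathcal R)\le\mathbb E_\pi U\big(2am^2G_Q(A)\big)+O(\mathcal R).$$
Absorbing constants completes the proof. ∎

## 7. Proof of Theorem 5

Identify the decisions with the coordinate vectors of $\mathbb R^N$, and take $\|\cdot\|_*=\|\cdot\|_\infty$. Define the vector $T$ by $T_x=h_{x^*}-h_x+G(x)$. Then $PT=0$ and $\|T\|_\infty\le2$. The gain relative to $x^*$ is exactly
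$$J_Q(x)=\langle QT,x\rangle-G(x).$$
Define $\Sigma,V,Z,\Phi$ as before. Every vector we use has zero $x^*$-coordinate, so $V\ge0$ on these vectors.

We prove (i)–(iii) of Proposition 8 for $\Pi_K$ with $K\ge1$, and for the point mass at $P$ when $K=0$. The remainder is now
$$\mathcal R=(s/\gamma)^C\,\frac{\log N\log n}n.$$
We may assume $\mathcal R\le1$, since otherwise the theorem is trivial. Then $\Phi'\le\sqrt{2\log N/n}\le2$. Keep $\eta=c_0\gamma^2/s$.

Let $\alpha=n/K$. We use the following standard facts about the Dirichlet process [8, Chapter 4].

* The posterior mean of $Q$ is $(\alpha P+n\hat Q)/(\alpha+n)$.
* We can write $Q=\sum_jq_j\delta_{\xi'_j}$, where the $\xi'_j$ are i.i.d. from $P$ and independent of the weights $q$. Drawing labels $\ell_1,\dots,\ell_n$ from $q$ gives $\hat Q=\sum_j\hat q_j\delta_{\xi'_j}$, where $\hat q_j$ is the frequency of label $j$.
* The weight $q_{\ell_1}$ is Beta$(1,\alpha)$, and the labels follow the Chinese restaurant process. In particular,
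$$\Pr(\ell_1=\ell_2)=\frac1{\alpha+1},\qquad\Pr(\ell_1=\ell_2=\ell_3)\le\frac2{\alpha^2},\qquad\Pr(\ell_1=\ell_2,\ \ell_3=\ell_4)=\frac{\alpha+6}{(\alpha+1)(\alpha+2)(\alpha+3)}.$$

Put $\mu=QT$ and $Y=\hat QT$. Then (5) and (6) hold with no error, and the posterior mean formula gives (3). It remains to compare $\mu$ and $Y$ with Gaussians.

The last fact shows that $\sum q_j^2$ has mean $1/(\alpha+1)$ and variance at most $2/\alpha^3$. It also shows that
$$n\sum_j\hat q_j^2=1+\frac1n\sum_{i\ne i'}\mathbf 1\{\ell_i=\ell_{i'}\}$$
has mean $1+(n-1)/(\alpha+1)$ and variance at most $Cs^6/n$. By Chebyshev's inequality, except with probability $Cs^2/(\eta^2n)$,
$$\Big|n\sum_jq_j^2-K\Big|\le\eta K,\qquad\Big|n\sum_j\hat q_j^2-s^2\Big|\le\eta s^2 .$$

Next, $\Pr(\max_jq_j>y)\le\Pr(q_{\ell_1}>y)/y=(1-y)^\alpha/y$. For $y=2K\log n/n$, this is at most $1/n$. Apply a Chernoff bound to the frequency of each of the $n$ drawn labels. Except with probability $2/n$, all $q_j$ and $\hat q_j$ are then at most $w_0=Cs^2\log n/n$. When $K=0$, we have $\mu=0$, and $\hat Q$ has equal weights $1/n$.

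Condition on weights satisfying these bounds, and let $0\le a\le3$. Then $a\mu$ and $aY$ are sums of independent centred vectors of norm at most $6w_0$. Their covariances are $a^2\Sigma\sum q_j^2$ and $a^2\Sigma\sum\hat q_j^2$. Put
$$F(u)=\frac1\beta\log\sum_xe^{\beta(u_x-G(x))},\qquad\beta=\frac\eta{12w_0}.$$
Then $V\le F\le V+(\log N)/\beta$.

The quadratic form $y^\top\nabla^2F(u)y$ is $\beta$ times the variance of $y_x$ under probabilities proportional to $e^{\beta(u_x-G(x))}$. Shifting $u$ by $v$ changes these probabilities by a factor of at most $e^{2\beta\|v\|_\infty}$. So $F$ is $(\eta,6w_0)$-stable.

Apply Lemma 7(a), passing to the limit for the infinite sum. On the exceptional event for the weights, use $V(aY)\le6$ and $\Phi'\le2$. Up to additive errors of at most $(s/\gamma)^C\log N\log n/n$, we obtain
$$\mathbb EV(a\mu)\ge\Phi\big((1-C\eta)a\sqrt K\big),\qquad\Phi\big((1-C\eta)as\big)\le\mathbb EV(aY)\le\Phi\big((1+C\eta)as\big).$$

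These are all the inputs to Step 5 of Section 4, so (i)–(iii) follow. The computations of Section 5 now apply with $B=1$ and $\delta=1/n$. Inequality (10) gives the first assertion of the theorem, and the proof of Theorem 2 gives the second. ∎

## 8. Sharpness

Let $\mathcal X$ be the Euclidean unit ball, let $\|\cdot\|=2|\cdot|$, and let $P$ be uniform on the unit sphere. Take $n=d^3$ and $\delta=n^{-2}$, and let $d\to\infty$. If $\chi^2(Q\|P)\le1$, the Cauchy–Schwarz inequality gives
$$|Q\xi|^2\le\frac{\chi^2(Q\|P)}d,\qquad Q[\xi\xi^\top]\preceq\frac3d\,I_d. \tag{16}$$

### The constant $C_*$ is optimal

Let $h(x,\xi)=\lambda|x|-\langle\xi,x\rangle$, with $\lambda=(1-d^{-1/4})/\sqrt n$. For $Q$ as above, write $\sqrt n\,Q\xi=av$, where $a\ge0$ and $|v|=1$. Write $y=\sqrt n\,\hat Q\xi=av+X$. By (16),
$$1-\frac1d\le\mathbb E|X|^2\le1,\qquad\operatorname{Var}|X|^2\le\frac6d+\frac{16}n,\qquad\mathbb E\langle X,v\rangle^2\le\frac3d .$$
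So $|X|=1+O_p(d^{-1/2})$ and $\langle X,v\rangle=O_p(d^{-1/2})$, uniformly in $Q$.

Under $P$, we have $|y|>\sqrt n\,\lambda$ with probability tending to one. EO then returns a unit vector, whose regret is $\lambda$. Thus
$$\sqrt n\,R(\hat x,P)\to1 .$$

Let $A$ be EO with the added penalty $(\varphi/\sqrt n-\lambda)|x|$. That is, $A=y/|y|$ if $|y|>\varphi$, and $A=0$ otherwise. Its regret satisfies
$$\sqrt n\,G_Q(A)=(a-1)_+-\mathbf 1\{|y|>\varphi\}\Big(\frac{a\langle v,y\rangle}{|y|}-1\Big)+O(d^{-1/4}).$$

*Case $a\le30$.* The expression is bounded. Uniformly in $Q$,
$$|y|=\sqrt{a^2+1}+o_p(1),\qquad \frac{a\langle v,y\rangle}{|y|}=|y|-\frac1{|y|}+o_p(1).$$
Since $|y|>\varphi$ is equivalent to $|y|-1/|y|>1$, we get
$$\sqrt n\,R(A,Q)=(a-1)_+-\Big(\frac{a^2}{\sqrt{a^2+1}}-1\Big)_++o(1).$$
For $a^2\le\varphi$, the second term vanishes. For $a^2\ge\varphi$, the function $a-a^2/\sqrt{a^2+1}$ is decreasing, because its derivative is negative whenever $a^4+a^2>1$. So the right side is at most $\sqrt\varphi-1+o(1)$.

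*Case $a>30$.* We have $1-\langle v,y\rangle/|y|\le2|X|^2/a^2$ and $\Pr(|y|\le\varphi)\le(a-\varphi)^{-2}$. Hence
$$\sqrt n\,R(A,Q)\le\frac2a+\frac a{(a-\varphi)^2}+o(1)\le0.11+o(1).$$

Together, the two cases give $\sqrt n\,M(P,1)\le\sqrt\varphi-1+o(1)$. For fixed $\epsilon$, the remainder in Theorem 1 is $O(d/n)=o(n^{-1/2})$. So $C_*$ cannot be lowered, even if the radius in $M$ is increased to $1$. This completes the proof of Theorem 1. ∎

### The radius is optimal

Let $h(x,\xi)=\frac12|x|^2-\langle\xi,x\rangle$. Then $R(\hat x,P)=1/(2n)$, and the remainder in Theorem 1 is $O(d^2/n^2)=o(1/n)$. By (16), the constant rule $0$ shows that $M(P,r')\le r'/(2d)$ for $r'\le1$. So Theorem 1 fails, with any constant, if the radius in $M$ is $o(d/n)$.

### The remainder is necessary

Feldman's lower bound [7] gives convex Lipschitz problems on the Euclidean unit ball in which some empirical minimizer has expected regret at least $cd/n$, for $d\le n$. For the same problems, $M(P,r)\le C/\sqrt n$ [14]. When $\sqrt n\ll d\le n$, an additive term of order $Bd/n$ is therefore unavoidable.
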